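\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\Delta_\alpha}
\newcommand{\B}{\nabla_\alpha}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sa}{\mathcal{S}_\alpha}

\begin{document}

\title[Slow bond fluctuations without correlation estimates]
{Non-equilibrium fluctuations for the SSEP with a slow bond,
without correlation estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erhard, Franco, Gon\c{c}alves, Neumann and Tavares showed that the
non-equilibrium density fluctuations of the symmetric simple exclusion
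process with a slow bond converge to an Ornstein-Uhlenbeck process with
Robin boundary conditions. We give a short proof that uses no estimate on
correlations. The fluctuation field is a fixed continuous function of the
sum of its initial value, its Dynkin martingale and a uniformly small error.
The quadratic variation of the martingale is identified through the meeting
time of two random walks. The proof also shows that the original hypotheses
on the initial means and covariances can be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once the hydrodynamic limit of a particle system is known, one asks for the
central limit theorem around it. Away from equilibrium the law of the system
is not explicit, and proofs usually start by showing that it is close to a
product measure. This is done with bounds on correlation functions, as in
\cite{Ravi,JL,GJMN,BGT}, or on relative entropy, as in \cite{JM,LS}. We
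consider a model in which this step has been the main difficulty, and we
show that it can be omitted.

The model is the symmetric simple exclusion process (SSEP) on $\bb Z$ in
which the bond $\{0,1\}$ has rate $\alpha/n$ and all other bonds have rate
one. Its hydrodynamic equation, found by Franco, Gon\c{c}alves and Neumann
\cite{fgn1,fgn3} in the setting of the torus, is
\begin{equation}\label{robin}
\begin{cases}
\partial_t\rho_t(u)=\partial^2_{uu}\rho_t(u)\,,\qquad u\neq 0\,,\\
\partial_u\rho_t(0^+)=\partial_u\rho_t(0^-)
=\alpha\big[\rho_t(0^+)-\rho_t(0^-)\big]\,.
\end{cases}
\end{equation}
The same authors obtained the equilibrium fluctuations in \cite{fgn2}.

The non-equilibrium fluctuations are due to Erhard, Franco, Gon\c{c}alves,
Neumann and Tavares \cite{EFGNT}, and we know of no other proof. Their
argument rests on a bound of order $\log n/n$ for the two-point
correlations, derived from local time estimates for inhomogeneous random
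walks in dimensions one and two. A refinement of that bound gives tightness,
and the limit is identified by a uniqueness argument in the style of Holley
and Stroock \cite{HS}. The convergence of the quadratic variations is
sketched there, on the basis of the hydrodynamic limit and of a replacement
lemma from \cite{fgn1}.

We prove the main theorem of \cite{EFGNT} assuming only that the initial
measures have a density profile and that the initial fluctuation field
converges. The proof has two ingredients.

The first is that Dynkin's formula is a linear integral equation for the
fluctuation field, with an error that is $O(n^{-1/2})$ on \emph{every}
trajectory. The solution map of this equation does not depend on $n$ and is
continuous. So the field converges as soon as its initial value and its
martingale converge jointly, and no moment of the field has to be bounded.
The same map gives the hydrodynamic limit and the uniqueness of the limiting
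process.

The second concerns the quadratic variation, where products
$\eta(x)\eta(x+1)$ must be replaced by products of block averages. For this
we do not need $\bb E[\eta_t(x)\eta_t(y)]$ to factorize. We only need it to
vary slowly in $x$ and $y$ on each side of the slow bond, whatever the
initial configuration. This follows from a coupling and one exponential
submartingale, and it treats the slow bond and the other bonds at once.

Both ingredients have precedents. Deducing the convergence of solutions of
linear equations in the dual of a nuclear space from that of their data goes
back to Kallianpur and P\'erez-Abreu \cite{KPA}; see also \cite{FG}.
Duhamel's formula was used for hydrodynamic limits of exclusion processes in
\cite{Nagy,Fag}. Our coupling is the basic coupling of
\cite[Chapter~VIII]{Liggett}, and Erhard, Franco and Xu \cite{EFX} used a
coupling to bound gradients of the transition probabilities of the
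homogeneous SSEP. Harmonic coordinates are standard for conductance models,
see \cite{JL}, and replacement by block averages comes from \cite{GPV}. The
test functions, the Taylor expansion in Lemma~\ref{lem:dynkin} and the
reduction of \eqref{robin} to the heat equation are taken from
\cite{fgn2,EFGNT}. Our contribution is to combine these tools so that
correlations never enter. We do not recover the correlation bound of
\cite{EFGNT}, which is of independent interest.

Section~\ref{s2} contains the statements. The coupling is in
Section~\ref{s3}, the solution map and the hydrodynamic limit are in
Section~\ref{s4}, and the main theorem is proved in Section~\ref{s5}.
Appendix~\ref{app} deals with the test functions. Beyond textbook facts we
quote three results, each stated where it is used: self-duality, the
martingale central limit theorem and Mitoma's theorem. No earlier result on
the slow bond is assumed.

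\section{Statement of results}\label{s2}

\subsection{The model}
Fix $\alpha>0$ and $T>0$. Throughout, $C$ denotes a constant that depends
only on $\alpha$ and $T$. Put $\xi_0=\alpha/n$ and $\xi_x=1$ for $x\neq0$.
Let $\eta_t$ be the Markov process on $\Omega=\{0,1\}^{\bb Z}$ with
generator $n^2\mc L_n$, where
\[
\mc L_nF(\eta)\;=\;\sum_{x\in\bb Z}\xi_x\big(F(\eta^{x,x+1})-F(\eta)\big)
\]
for local $F$, and $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$
interchanged. We write $\bb E_\mu$ or $\bb E_\eta$ for the expectation when
the process starts from a measure $\mu$ or a configuration $\eta$. A single
particle is a random walk with generator $n^2\mc A_n$, where
\[
\mc A_ng(x)\;=\;\xi_x\big(g(x+1)-g(x)\big)+\xi_{x-1}\big(g(x-1)-g(x)\big)\,.
\]
Two sites are \emph{on the same side} if both are $\leq0$ or both are
$\geq1$. For finite $A\subset\bb Z$ we set $\eta(A)=\prod_{z\in A}\eta(z)$.

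\subsection{Space of test functions and semigroup}

\begin{definition}
The space $\Sa$ consists of the functions $f:\bb R\to\bb R$ that are smooth
away from $0$, left-continuous at $0$, and satisfy, for all integers
$k,m\geq0$,
\begin{gather}
\|f\|_{k,m}\;:=\;\sup_{u\neq0}\,(1+|u|^m)\,|f^{(k)}(u)|\;<\;\infty\,,\notag\\
f^{(2k+1)}(0^+)\;=\;f^{(2k+1)}(0^-)
\;=\;\alpha\big(f^{(2k)}(0^+)-f^{(2k)}(0^-)\big)\,.\label{bc}
\end{gather}
Its topology is given by the seminorms $\|\cdot\|_{k,m}$, and $\Sa'$ is its
dual.
\end{definition}

We abbreviate $\|f\|=\sum_{k\leq3}\|f\|_{k,2}$. Let $\B f$ and $\A f$ be
$f'$ and $f''$, extended to the origin by left-continuity.\footnote{In
\cite{EFGNT} the value $f''(0^+)$ is written at the origin. We take the left
limit so that $\A f\in\Sa$. The seminorms do not see this value.} Then $\A$
is a continuous operator on $\Sa$.

\begin{proposition}\label{prop:semigroup}
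As a topological vector space, $\Sa$ is isomorphic to the Schwartz space
$\mc S(\bb R)$. There is an equicontinuous family $(T^\alpha_t)_{t\leq T}$
of linear operators on $\Sa$, commuting with $\A$, such that
$T_0^\alpha f=f$ and $t\mapsto T^\alpha_tf$ is continuously differentiable
in $\Sa$ with derivative $\A T^\alpha_tf$.
\end{proposition}

In particular $\Sa$ is a separable nuclear Fr\'echet space. We give $\Sa'$
the strong topology, generated by the seminorms
$q_B(y)=\sup_{f\in B}|y(f)|$ with $B\subset\Sa$ bounded. As in
$\mc S'(\bb R)$, weakly bounded sets are equicontinuous and weakly
convergent sequences converge strongly. Hence a path $y$ in $\Sa'$ is
continuous, or c\`adl\`ag, exactly when all the real paths $y(f)$ are.

Let $\mc C=\mc C([0,T],\Sa')$ and $\mc D=\mc D([0,T],\Sa')$ be the spaces of
such paths. The Skorohod topology on $\mc D$ is generated by the
pseudometrics
\[
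d_B(y,z)\;=\;\inf_\theta\,\sup_{t\leq T}
\big\{|\theta(t)-t|+q_B(y_t-z_{\theta(t)})\big\}\,,
\]
where $\theta$ runs over the increasing homeomorphisms of $[0,T]$. It is
finer than the Skorohod topology built on the weak topology of $\Sa'$, so
our result covers both conventions.

\subsection{Hydrodynamic limit}
Let $\pi^n_t(f)=\frac1n\sum_xf(\frac xn)\eta_t(x)$. Probability measures
$\mu_n$ on $\Omega$ are \emph{associated} with a measurable profile
$\rho_0:\bb R\to[0,1]$ if $\pi^n_0(f)\to\int\rho_0f\,du$ in
$\mu_n$-probability for every continuous $f$ of compact support.

A \emph{weak solution} of \eqref{robin} starting from $\rho_0$ is a bounded
measurable function $\rho_t(u)$ such that
\begin{equation}\label{weak}
\int\rho_tf\,du\;=\;\int\rho_0f\,du+\int_0^t\!\!\int\rho_s\,\A f\,du\,ds
\qquad\text{for all }f\in\Sa,\ t\leq T\,.
\end{equation}
This is \eqref{robin} after two integrations by parts, in which the boundary
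terms cancel by \eqref{bc}. The next statement is the analogue on $\bb Z$ of
the result of \cite{fgn1,fgn3}.

\begin{proposition}\label{prop:hydro}
Let $\mu_n$ be associated with $\rho_0$. Then there is a unique weak
solution $\rho$. For $t>0$, the function $\rho_t$ takes values in $[0,1]$
and can be chosen Lipschitz on $(-\infty,0)$ and on $(0,\infty)$. If
$a_n/n\to a$ and $b_n/n\to b>a$, then
\[
\frac1n\sum_{a_n<x\leq b_n}\eta_t(x)\;\longrightarrow\;\int_a^b\rho_t\,du
\qquad\text{in }L^1\,.
\]
\end{proposition}

\subsection{Discrete derivative and local equilibrium}
The following bound takes the place of the correlation estimate.

\begin{proposition}[Discrete derivative estimate]\label{prop:grad}
Let $x,y$ be on the same side and let $A\subset\bb Z\setminus\{x,y\}$ be
finite. For all $n\geq1$, $t>0$ and $\eta\in\Omega$,
\[
\Big|\,\bb E_\eta\big[\eta_t(A)\big(\eta_t(x)-\eta_t(y)\big)\big]\Big|
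\;\leq\;\frac{4\,|x-y|}{n\sqrt t}\,.
\]
\end{proposition}

Put $\Gamma(a,b)=a(1-b)+b(1-a)$ and, for $u\in\bb R$,
\[
Q^n_t(u)\;=\;\int_0^t
\big(\eta_s(\lfloor un\rfloor)-\eta_s(\lfloor un\rfloor+1)\big)^2\,ds\,.
\]
The value $u=0$ corresponds to the slow bond.

\begin{proposition}[Local equilibrium]\label{prop:le}
Let $\mu_n$ be associated with $\rho_0$. For all $u\in\bb R$ and $t\leq T$,
\[
Q^n_t(u)\;\longrightarrow\;
\int_0^t\Gamma\big(\rho_s(u^-),\rho_s(u^+)\big)\,ds\qquad\text{in }L^1\,.
\]
\end{proposition}

\subsection{Ornstein-Uhlenbeck process}
With $\chi(a)=a(1-a)$, define for $s>0$
\[
\langle f,g\rangle_{\rho_s}\;=\;\int2\chi(\rho_s)\,fg\,du
+\frac1\alpha\,\Gamma\big(\rho_s(0^-),\rho_s(0^+)\big)\,f(0)g(0)\,.
\]

\begin{definition}\label{def:ou}
A random element $\Y$ of $\mc C$ is an Ornstein-Uhlenbeck process with
initial law $\mathfrak L$ if $\Y_0$ has law $\mathfrak L$ and, for every
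$f\in\Sa$, both
\[
\mc M_t(f)=\Y_t(f)-\Y_0(f)-\int_0^t\Y_s(\A f)\,ds
\quad\text{and}\quad
\mc M_t(f)^2-\int_0^t\langle\B f,\B f\rangle_{\rho_s}\,ds
\]
are martingales in the filtration generated by $\Y$.
\end{definition}

This martingale problem is the meaning given in \cite{EFGNT} to the equation
$d\Y_t=\A\Y_t\,dt+\B\,d\mc W_t$.

\subsection{Non-equilibrium fluctuations}
Let $\rho^n_t(x)=\bb E_{\mu_n}[\eta_t(x)]$. The density fluctuation field is
\[
\Y^n_t(f)\;=\;\frac1{\sqrt n}\sum_{x\in\bb Z}f(\tfrac xn)
\big(\eta_t(x)-\rho^n_t(x)\big)\,,\qquad f\in\Sa\,.
\]

\begin{theorem}[Non-equilibrium fluctuations]\label{thm:main}
Let $\mu_n$ be associated with a measurable profile $\rho_0$. Suppose that
$\Y^n_0$ converges in distribution to a random element $\Y_0$ of $\Sa'$,
with law $\mathfrak L$. Then the Ornstein-Uhlenbeck process with initial law
$\mathfrak L$ exists and is unique in law, and $\Y^n$ converges to it in
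distribution in $\mc D([0,T],\Sa')$.
\end{theorem}

The main theorem of \cite{EFGNT} has the same conclusion under the
additional hypothesis, called (A) there, that
\[
\sup_x\big|\rho^n_0(x)-\rho_0(\tfrac xn)\big|=O(\tfrac1n)
\quad\text{and}\quad
\sup_{x\neq y}\big|\mathrm{Cov}_{\mu_n}\big(\eta(x),\eta(y)\big)\big|
=O(\tfrac1n)\,.
\]

Here are two examples with $\rho_0\equiv\frac12$ to which
Theorem~\ref{thm:main} applies although (A) fails. First, occupy exactly the
even sites. Then $\Y^n_0=0$, as for any deterministic start, and the
condition on the means fails. Second, let $\eta(2k)=\eta(2k+1)=\zeta_k$ with
independent fair Bernoulli variables $\zeta_k$. Then $\Y^n_0$ converges to a
white noise by the central limit theorem, and the condition on the
covariances fails.

\section{Estimate on the discrete derivative}\label{s3}

We use the self-duality of symmetric exclusion
\cite[Theorem~VIII.1.1]{Liggett}: if $A_t$ is the set of occupied sites of
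the process started from a finite set $A_0$, then
\begin{equation}\label{dual}
\bb E_\eta\big[\eta_t(A_0)\big]\;=\;\mb E\big[\eta(A_t)\big]\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
We may assume that $x<y$ and that $\lambda:=1/(n\sqrt t)\leq1$, since for
$x=y$ or $\lambda>1$ the bound is trivial.
\smallskip

\noindent\textbf{1st Step: the coupling.}
We couple exclusion processes $A_s$ and $A'_s$ started from $A\cup\{x\}$ and
$A\cup\{y\}$. While they differ, we shall have
$A_s\setminus A_s'=\{X_s\}$ and $A'_s\setminus A_s=\{Y_s\}$ with $X_s<Y_s$.
Every bond other than $\{X_s,Y_s\}$ acts on both sets simultaneously. If
$\{X_s,Y_s\}$ is a bond, it acts on the two sets independently, each at the
usual rate. From the first time $\tau$ at which the sets agree, they move
together.

A simultaneous exchange at a bond containing $X_s$ or $Y_s$ carries that
point across the bond, whatever the other endpoint holds. An exchange at
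$\{X_s,Y_s\}$ in just one of the sets makes them equal, and we regard it as
a jump of one point onto the other. So, up to time $\tau$, the points $X$
and $Y$ are independent walks with generator $n^2\mc A_n$, and $\tau$ is
their meeting time. By \eqref{dual}, the quantity to be estimated is at most
$\mb P(\tau>t)$.
\smallskip

\noindent\textbf{2nd Step: the meeting time.}
Define an increasing function $h$ on $\bb Z$ by $h(0)=0$ and
$h(z+1)-h(z)=1/\xi_z$. For $a\leq b$ let
$G(a,b)=e^{-\lambda(h(b)-h(a))}\in(0,1]$.

From a position $a<b$, the pair $(X,Y)$ has four possible jumps. Let
$n^2r_j$ be their rates and $\delta_j$ the resulting increments of
$h(b)-h(a)$. Two of the products $r_j\delta_j$ equal $1$ and two equal $-1$,
so their sum vanishes. The generator of the pair applied to $G$ is therefore
\[
n^2G(a,b)\sum_{j=1}^4r_j\big(e^{-\lambda\delta_j}-1+\lambda\delta_j\big)
\;\geq\;\frac{n^2\lambda^2}{3}\,G(a,b)\;=\;\frac{G(a,b)}{3t}\,.
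\]
Indeed, all terms are non-negative, at least one has $r_j=|\delta_j|=1$, and
$e^{-v}-1+v\geq v^2/3$ for $|v|\leq1$.

It follows that $G(X_{s\wedge\tau},Y_{s\wedge\tau})\,e^{-(s\wedge\tau)/(3t)}$
is a bounded submartingale. Its initial value is $e^{-\lambda(y-x)}$,
because $x$ and $y$ are on the same side. Taking $s=t$, we get
\[
1-\lambda(y-x)\;\leq\;e^{-\lambda(y-x)}
\;\leq\;1-(1-e^{-1/3})\,\mb P(\tau>t)\,.
\]
Since $1-e^{-1/3}\geq\frac14$, this gives $\mb P(\tau>t)\leq4\lambda(y-x)$.
\end{proof}

\section{Duhamel's principle and the hydrodynamic limit}\label{s4}

\subsection{The solution map}
For $y\in\mc D$ define
\[
(Iy)_t(f)=\int_0^ty_s(\A f)\,ds\,,\qquad
(Ky)_t(f)=\int_0^ty_s(\A T^\alpha_{t-s}f)\,ds\,,
\]
and set $\Psi y=y-Iy$ and $\Phi y=y+Ky$. The family $\{y_s\}_{s\leq T}$ is
weakly bounded, hence equicontinuous. By Proposition~\ref{prop:semigroup}
and dominated convergence, $Iy$ and $Ky$ belong to $\mc C$. Note that
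$(\Phi y)_t(f)=y_0(T^\alpha_tf)$ when the path $y$ is constant.

\begin{lemma}\label{lem:map}
The maps $\Phi,\Psi:\mc D\to\mc D$ are inverse to each other, and $\Phi$ is
continuous.
\end{lemma}

\begin{proof}
By Fubini's theorem, $(KIy)_t(f)$ and $(IKy)_t(f)$ are both equal to
\[
\int_0^t\!\!\int_0^{t-s}y_s(\A^2T^\alpha_rf)\,dr\,ds
\;=\;\int_0^ty_s\big(\A T^\alpha_{t-s}f-\A f\big)\,ds\,.
\]
Thus $KI=IK=K-I$, which says that $\Phi\Psi=\Psi\Phi=\mathrm{id}$.

Let $B$ be bounded. The set $B'=B\cup\{\A T^\alpha_rf:f\in B,\ r\leq T\}$ is
bounded too. If $d_{B'}(y^k,y)\to0$, then $q_{B'}(y^k_s-y_s)$ is uniformly
bounded and tends to zero for all but countably many $s$. Hence
\[
\sup_{t\leq T}q_B\big((Ky^k)_t-(Ky)_t\big)
\;\leq\;\int_0^Tq_{B'}(y^k_s-y_s)\,ds\;\longrightarrow\;0\,.
\]
As $Ky$ is uniformly continuous for $q_B$, the time changes that bring $y$
close to $y^k$ also bring $\Phi y$ close to $\Phi y^k$. So $\Phi$ is
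continuous from $(\mc D,d_{B'})$ to $(\mc D,d_B)$, and $B$ was arbitrary.
\end{proof}

\subsection{Associated martingales}
For $f\in\Sa$ write $f_n(x)=f(\frac xn)$ and
\begin{equation}\label{mart}
\mc M^n_t(f)\;=\;\sqrt n\big(\pi^n_t(f)-\pi^n_0(f)\big)
-\frac1{\sqrt n}\int_0^t\sum_xn^2\mc A_nf_n(x)\,\eta_s(x)\,ds\,.
\end{equation}
Dynkin's formula applies to these sums by truncation, since $f_n$ is
summable. It shows that, for any initial law, $\mc M^n(f)$ is a martingale
with predictable quadratic variation
\begin{equation}\label{qv}
\begin{split}
\langle\mc M^n(f)\rangle_t
&\;=\;n\sum_x\xi_x\big(f_n(x+1)-f_n(x)\big)^2\,Q^n_t(\tfrac xn)\\
&\;=\;\int g_n(u)^2\,Q^n_t(u)\,du
+\alpha\big(f(\tfrac1n)-f(0)\big)^2\,Q^n_t(0)\,.
\end{split}
\end{equation}
Here $g_n(u)=n\big(f_n(x+1)-f_n(x)\big)\mb 1_{\{x\neq0\}}$ with
$x=\lfloor un\rfloor$. We have $g_n(u)\to f'(u)$ for $u\neq0$, and
$|g_n(u)|\leq C\|f\|/(1+u^2)$. In particular
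$\langle\mc M^n(f)\rangle_T\leq C\|f\|^2$.

\begin{lemma}\label{lem:dynkin}
On every trajectory, for all $f\in\Sa$ and $t\leq T$,
\begin{equation}\label{decomp}
\Big|\sqrt n\,\big((\Psi\pi^n)_t(f)-\pi^n_0(f)\big)-\mc M^n_t(f)\Big|
\;\leq\;\frac{C\|f\|}{\sqrt n}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $0\leq\eta_s(x)\leq1$, it is enough to show that
\[
\sum_x\big|n^2\mc A_nf_n(x)-\A f(\tfrac xn)\big|\;\leq\;C\|f\|\,.
\]
If $x\notin\{0,1\}$, then $x-1$, $x$ and $x+1$ are on the same side, and
Taylor's formula bounds the summand by $C\|f\|\,n^{-1}(1+(x/n)^2)^{-1}$.
These terms add up to at most $C\|f\|$. At the two remaining sites,
\begin{align*}
n^2\mc A_nf_n(0)&\;=\;n\big[\alpha\big(f(0^+)-f(0^-)\big)-f'(0^-)\big]
+O(\|f\|)\,,\\
n^2\mc A_nf_n(1)&\;=\;n\big[f'(0^+)-\alpha\big(f(0^+)-f(0^-)\big)\big]
+O(\|f\|)\,,
\end{align*}
and both brackets vanish by \eqref{bc}.
\end{proof}

\subsection{Hydrodynamic limit}

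\begin{proof}[Proof of Proposition~\ref{prop:hydro}]
Let $N^n=\Psi\pi^n-\pi^n_0$. By \eqref{decomp} and the bound on the
quadratic variation, $\bb E_{\mu_n}|N^n_t(f)|\leq C\|f\|/\sqrt n$. Applying
$\Phi$ gives
\[
\pi^n_t(f)\;=\;\pi^n_0(T^\alpha_tf)+N^n_t(f)
+\int_0^tN^n_s(\A T^\alpha_{t-s}f)\,ds\,.
\]
Since $|\pi^n_s(g)|\leq\frac1n\sum_x|g(\frac xn)|$ for any $g$, the
convergence of $\pi^n_0$ extends by approximation to test functions in
$\Sa$. Hence
\begin{equation}\label{lln}
\pi^n_t(f)\;\longrightarrow\;\int\rho_0\,T^\alpha_tf\,du
\qquad\text{in }L^1\,.
\end{equation}

Fix $t>0$. Proposition~\ref{prop:grad} with $A=\varnothing$ gives
$|\rho^n_t(x)-\rho^n_t(y)|\leq4|x-y|/(n\sqrt t)$ for $x,y$ on the same side.
By the Arzel\`a-Ascoli theorem, every subsequence of
$u\mapsto\rho^n_t(\lceil un\rceil)$ has a further subsequence converging
pointwise to a $[0,1]$-valued function $\rho_t$ that is Lipschitz on each
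half-line. Taking expectations in \eqref{lln},
\begin{equation}\label{mild}
\int\rho_tf\,du\;=\;\int\rho_0\,T^\alpha_tf\,du\,,\qquad f\in\Sa\,.
\end{equation}
This determines $\rho_t$, because $\Sa$ contains
$C_c^\infty(\bb R\setminus\{0\})$. So the whole sequence converges, and
$\rho$ is jointly measurable.

View $\rho$ as a path in $\Sa'$ and $\rho_0$ as a constant path. Then
\eqref{mild} reads $\rho=\Phi\rho_0$, while \eqref{weak} reads
$\Psi\rho=\rho_0$. By Lemma~\ref{lem:map}, $\rho$ is the unique weak
solution. The last assertion follows from \eqref{lln} and \eqref{mild} by
approximating $\mb 1_{(a,b]}$ in $L^1(\bb R)$ with functions in
$C_c^\infty(\bb R\setminus\{0\})$.
\end{proof}

\section{Proof of density fluctuations}\label{s5}

\subsection{Local equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:le}]
Take $\eps>0$, with $\eps<|u|$ if $u\neq0$. Let $n\geq1/\eps$,
$x=\lfloor un\rfloor$ and $\ell=\lfloor\eps n\rfloor$. Each of the blocks
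\[
\Lambda^-=\{x-\ell+1,\dots,x\}\,,\qquad\Lambda^+=\{x+1,\dots,x+\ell\}
\]
lies on one side of the slow bond. Let $\eta^\pm$ be the average of $\eta$
over $\Lambda^\pm$, and put
\[
V(\eta)\;=\;\big(\eta(x)-\eta(x+1)\big)^2-\Gamma(\eta^-,\eta^+)\,.
\]
The square equals $\Gamma(\eta(x),\eta(x+1))$, and $\Gamma$ is affine in
each variable. So $V(\eta)$ is the average over $y\in\Lambda^-$ and
$z\in\Lambda^+$ of
\begin{multline*}
\Gamma\big(\eta(x),\eta(x+1)\big)-\Gamma\big(\eta(y),\eta(z)\big)\\
=\;\big(1-2\eta(x+1)\big)\big(\eta(x)-\eta(y)\big)
+\big(1-2\eta(y)\big)\big(\eta(x+1)-\eta(z)\big)\,.
\end{multline*}
Proposition~\ref{prop:grad}, with $A=\varnothing$, $\{x+1\}$ and $\{y\}$,
gives $|\bb E_\eta[V(\eta_s)]|\leq24\eps/\sqrt s$ for every $\eta$. By the
Markov property and $|V|\leq1$,
\[
\bb E_{\mu_n}\Big[\Big(\int_0^tV(\eta_s)\,ds\Big)^2\Big]
\;\leq\;2\int_0^t\!\!\int_0^s\frac{24\,\eps}{\sqrt{s-r}}\,dr\,ds
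\;=\;64\,\eps\,t^{3/2}\,.
\]

By Proposition~\ref{prop:hydro}, $\eta^\pm_s$ converges in $L^1$ to
$\rho^\pm_{s,\eps}=\eps^{-1}\int_0^\eps\rho_s(u\pm v)\,dv$ for each $s>0$.
As $\Gamma$ is bounded and Lipschitz on $[0,1]^2$, we obtain
\[
\limsup_{n\to\infty}\,\bb E_{\mu_n}
\Big|Q^n_t(u)-\int_0^t\Gamma(\rho^-_{s,\eps},\rho^+_{s,\eps})\,ds\Big|
\;\leq\;8\,\eps^{1/2}\,t^{3/4}\,.
\]
Now let $\eps\to0$ and use $\rho^\pm_{s,\eps}\to\rho_s(u^\pm)$.
\end{proof}

\subsection{Convergence of the martingales}
We use this form of the martingale central limit theorem.

\begin{proposition}[{\cite[Theorem~7.1.4]{EK}}]\label{prop:clt}
Let $\mb M^n$ be square-integrable c\`adl\`ag martingales in $\bb R^d$,
started at $0$, whose jumps are bounded by constants tending to zero.
Suppose that their predictable covariation matrices are continuous in time
and converge in probability, for each $t\leq T$, to $c(t)$, where $c$ is
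deterministic and continuous. Then $\mb M^n$ converges in distribution in
$\mc D([0,T],\bb R^d)$ to the continuous centered Gaussian process with
independent increments and covariance matrix $c(t)$.
\end{proposition}

Given $f_1,\dots,f_d\in\Sa$, write $\mb M^n=(\mc M^n(f_i))_{i\leq d}$,
$\mb Y^n_0=(\Y^n_0(f_i))_{i\leq d}$ and $\mb Y_0=(\Y_0(f_i))_{i\leq d}$. Let
$\mb M$ be the Gaussian process above, taken independent of $\mb Y_0$, with
\begin{equation}\label{cov}
c_{ij}(t)\;=\;\int_0^t\langle\B f_i,\B f_j\rangle_{\rho_s}\,ds\,.
\end{equation}

\begin{lemma}\label{lem:joint}
Under the hypotheses of Theorem~\ref{thm:main}, $(\mb Y^n_0,\mb M^n)$
converges in distribution to $(\mb Y_0,\mb M)$.
\end{lemma}

\begin{proof}
By \eqref{bc}, $\alpha(f(\frac1n)-f(0))^2\to\alpha^{-1}\B f(0)^2$. Also
$\Gamma(a,a)=2\chi(a)$. So \eqref{qv}, Proposition~\ref{prop:le} and
dominated convergence in $u$ give
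\[
\langle\mc M^n(f)\rangle_t\;\longrightarrow\;
\int_0^t\langle\B f,\B f\rangle_{\rho_s}\,ds\qquad\text{in }L^1\,.
\]
By polarization, the covariations of $\mb M^n$ converge to \eqref{cov}.
Almost surely no two exchanges are simultaneous, so the jumps of
$\mc M^n(f)$ are at most $2\|f\|/\sqrt n$. By Proposition~\ref{prop:clt},
$\mb M^n$ converges to $\mb M$. So far we have only used that $\mu_n$ is
associated with $\rho_0$.

Let $w:\bb R^d\to[1,2]$ be continuous. Regard $\mb Y^n_0$ as a function on
$\Omega$, and let $\tilde\mu_n$ be the probability measure proportional to
$w(\mb Y^n_0)\,\mu_n$. Since $\tilde\mu_n\leq2\mu_n$, these measures are
also associated with $\rho_0$. The definition \eqref{mart} does not involve
the initial law, so $\mb M^n$ converges to $\mb M$ under $\tilde\mu_n$ as
well. For bounded continuous $F$, therefore,
\[
\bb E_{\mu_n}\big[w(\mb Y^n_0)F(\mb M^n)\big]
=\bb E_{\mu_n}\big[w(\mb Y^n_0)\big]\,\bb E_{\tilde\mu_n}\big[F(\mb M^n)\big]
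\longrightarrow\bb E\big[w(\mb Y_0)\big]\,\bb E\big[F(\mb M)\big]\,.
\]
The pairs $(\mb Y^n_0,\mb M^n)$ are tight because their components converge,
and the last display identifies the limit.
\end{proof}

\subsection{Convergence of the fields}

\begin{proposition}[Mitoma \cite{Mitoma}]\label{prop:mitoma}
Let $E$ be a nuclear Fr\'echet space and let $\mc Z^n$ be random elements of
$\mc D([0,T],E')$. Suppose that $\mc Z^n(f)$ is tight in
$\mc D([0,T],\bb R)$ for each $f\in E$, and that all vectors
$(\mc Z^n_{t_1}(f_1),\dots,\mc Z^n_{t_d}(f_d))$ converge in distribution.
Then $\mc Z^n$ converges in distribution in $\mc D([0,T],E')$. Moreover, a
law on this space is determined by the laws of such vectors.
\end{proposition}

Let $\mc Z^n=\Psi\Y^n$. We have $\Y^n=\sqrt n\,(\pi^n-\bb E_{\mu_n}\pi^n)$,
and $\mc M^n_t(f)$ has mean zero. Subtracting expectations in \eqref{decomp}
thus gives
\[
\sup_{t\leq T}\big|\mc Z^n_t(f)-\Y^n_0(f)-\mc M^n_t(f)\big|
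\;\leq\;\frac{C\|f\|}{\sqrt n}\,.
\]
By Lemma~\ref{lem:joint}, $(\mc Z^n(f_i))_{i\leq d}$ converges in
$\mc D([0,T],\bb R^d)$ to the continuous process $\mb Y_0+\mb M$. By
Proposition~\ref{prop:mitoma}, $\mc Z^n$ converges in distribution to a
random element $\mc Z$ of $\mc D$, whose law is characterized by the
following property:
\begin{equation}\label{law}
(\mc Z(f_i))_{i\leq d}\ \text{ has the law of }\ \mb Y_0+\mb M\,,
\quad\text{for all }d\text{ and }f_1,\dots,f_d\in\Sa\,.
\end{equation}
Almost surely $\mc Z(f)$ is continuous for all $f$ in a countable dense set,
so $\mc Z\in\mc C$. By Lemma~\ref{lem:map} and the continuous mapping
theorem,
\begin{equation}\label{limit}
\Y^n\;=\;\Phi\mc Z^n\;\longrightarrow\;\Phi\mc Z\in\mc C
\qquad\text{in distribution in }\mc D\,.
\end{equation}

\subsection{Characterization of the limit and uniqueness}

\begin{lemma}\label{lem:ou}
A random element $\Y$ of $\mc C$ is an Ornstein-Uhlenbeck process with
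initial law $\mathfrak L$ if and only if $\Psi\Y$ has property \eqref{law}.
\end{lemma}

\begin{proof}
In the notation of Definition~\ref{def:ou},
$(\Psi\Y)_t(f)=\Y_0(f)+\mc M_t(f)$. The values of $\Psi y$ and $\Phi y$ at
time $t$ depend only on $y$ up to time $t$. Hence $\Y$ and $\Psi\Y$ generate
the same filtration $\mc F_t$.

Assume \eqref{law}. Then $\Y_0$ has law $\mathfrak L$. Since the $f_i$ are
arbitrary, $\mc M_t(f)-\mc M_s(f)$ is independent of $\mc F_s$ for $s<t$. It
has mean zero and variance $\int_s^t\langle\B f,\B f\rangle_{\rho_r}dr$,
which gives both martingale properties.

Conversely, let $\Y$ be as in Definition~\ref{def:ou}. By polarization,
$\mb N=(\mc M(f_j))_{j\leq d}$ is a continuous martingale with covariation
\eqref{cov}. We argue as in L\'evy's characterization of Brownian motion.
For $v\in\bb R^d$, It\^o's formula shows that
$\exp\{\mathrm i\,v\cdot\mb N_t+\frac12v\cdot c(t)v\}$ is a bounded
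martingale. So $\mb N_t-\mb N_s$ is centered Gaussian with covariance
$c(t)-c(s)$, and it is independent of $\mc F_s$. This gives \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Psi\Phi\mc Z=\mc Z$, Lemma~\ref{lem:ou} shows that the limit in
\eqref{limit} is an Ornstein-Uhlenbeck process with initial law
$\mathfrak L$. If $\Y$ is another one, then $\Psi\Y$ has the law of $\mc Z$,
so $\Y=\Phi\Psi\Y$ has the law of $\Phi\mc Z$.
\end{proof}

\appendix

\section{Auxiliary results on test functions}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:semigroup}]
Let $\mc S_+$ be the space of smooth functions on $[0,\infty)$ that decrease
rapidly together with all their derivatives. Leave \eqref{bc} aside for the
moment. A function $f$ with the other properties required in $\Sa$
corresponds to an arbitrary pair $(f_e,f_o)\in\mc S_+^2$, through
\[
f_e(u)=\tfrac12\big(f(u)+f(-u)\big)\,,\qquad
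f_o(u)=\tfrac12\big(f(u)-f(-u)\big)\,,\qquad u>0\,.
\]
The map $f_o\mapsto g=2\alpha f_o-f_o'$ is a topological automorphism of
$\mc S_+$, with inverse $f_o(u)=\int_0^\infty e^{-2\alpha v}g(u+v)\,dv$.

Conditions \eqref{bc} say precisely that $f_e^{(2k+1)}(0)=0$ and
$g^{(2k)}(0)=0$ for all $k\geq0$. Equivalently, the even extension of $f_e$
and the odd extension of $g$ are smooth on $\bb R$. Therefore
\[
Uf(u)\;=\;f_e(|u|)+\operatorname{sgn}(u)\,g(|u|)
\]
defines a topological isomorphism $U:\Sa\to\mc S(\bb R)$, and
$U\A f=(Uf)''$.

Set $T^\alpha_t=U^{-1}P_tU$, where $P_t$ is the heat semigroup on
$\mc S(\bb R)$, that is, the Fourier multiplier $\omega\mapsto
e^{-t\omega^2}$. The stated properties hold for $P_t$ and the ordinary
Laplacian, and $U$ carries them over.
\end{proof}

\end{document}
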